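\documentclass[12pt,prd,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,bm}
\begin{document}

\title{Two-photon nuclear structure corrections to the gyromagnetic factor of a bound lepton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nuclear structure correction of order $(Z\alpha)^5$ to the g-factor of a lepton in an $nS$ state is derived for a spinless nucleus. Its elastic part is a single integral over the charge form factor, with an algebraic kernel that is exact in both masses. For the bound electron the recoil term is found in closed form, and the polarizability term is expressed through the forward Compton amplitudes of the nucleus and evaluated analytically in the dipole approximation. The recoil term of order $(Z\alpha)^6$ that is linear in the nuclear radius is also obtained.
\end{abstract}

\maketitle

\section{Introduction}

Measurements of the g-factor in hydrogenlike ions test bound state QED and determine the electron mass \cite{Sturm}. They have also become a source of nuclear data. The isotope shift in neon is known to about $10^{-12}$ \cite{Sailer}, and the charge radius of tin has been extracted from the g-factor \cite{Heisse}. Measurements with a bound muon, for which nuclear effects are much larger, have been proposed \cite{Sikora}.

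For a lepton of mass $m$ and a nucleus of mass $M$ we write
\begin{equation}
g=g_{\rm point}+\Delta g_{\rm el}+\Delta g_{\rm pol},
\end{equation}
where $\Delta g_{\rm el}$ is generated by the charge form factor and $\Delta g_{\rm pol}$ by the remaining response of the nucleus. For $M\to\infty$ the elastic part is well understood. Its leading term and relativistic correction were found in Refs.~\cite{K,GS}. Karshenboim, Lee and Milstein \cite{KLM} showed that a change of a static central potential which shifts an $S$ level by $\Delta E$ gives
\begin{equation}\label{klm}
\Delta g=\frac43\,\frac{\partial\Delta E}{\partial m}.
\end{equation}
Recoil and polarization are not static potentials, and this relation does not cover them. The recoil correction of first order in $m/M$ is known to all orders in $Z\alpha$ \cite{Sh,SY,MGS}, but the nuclear size enters these calculations only approximately. For energy levels, approximate treatments produce spurious terms, and the complete recoil-size corrections were derived only recently \cite{PY,PPY}. The polarization correction to the g-factor has been computed numerically, with Coulomb exchange only \cite{NPS,CV}. To our knowledge, the one calculation of two-photon structure effects with a finite nuclear mass is that of Martynenko \cite{M}. It is restricted to the elastic part, and we will see that its values disagree with Eq.~(\ref{klm}).

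The aim of this work is to derive the correction of order $(Z\alpha)^5$ with recoil and polarization included. The main results are Eqs.~(\ref{main}), (\ref{rec}), (\ref{pol}) and (\ref{dip}). We take a spinless nucleus and neglect radiative corrections. Unless stated otherwise we assume only $\mu Z\alpha R_N\ll1$, where $\mu$ is the reduced mass and $R_N$ is the charge radius.

\section{General formalism}

Let the charges be $e_1=e$ and $e_2=-Ze$, with $e^2=4\pi\alpha$. In a uniform field ${\bf B}$ the spin-dependent shift of an $S$ level is $gh/2$, where
\begin{equation}
h=-\frac{e}{2m}\,\bm\sigma\cdot{\bf B}.
\end{equation}
We use nonrelativistic QED \cite{CL} and the expansion by regions \cite{BS}. A similar separation of scales was used for the self-energy correction to the g-factor in Ref.~\cite{PP}. At atomic momenta each power of $Q^2$ from the form factor costs $(\mu Z\alpha R_N)^2$. For a point nucleus, exchanges beyond the Breit potential contribute to $g$ starting at order $(Z\alpha)^4$ \cite{SY}, so their structure-dependent part at atomic momenta is $O((Z\alpha)^6)$. Through order $(Z\alpha)^5$ the structure therefore enters only by contact interactions, which are fixed by one- and two-photon exchange at threshold.

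We represent operators by their Weyl symbols in the coordinates ${\bf x}_a$ and the kinetic momenta $\pi_a$. At ${\bf B}=0$ the symbol of an interaction is the Fourier transform of the scattering amplitude at fixed mean momenta. For two functions of $\pi_a$ the operator product has the symbol
\begin{equation}\label{star}
f_1f_2+\theta^{\alpha\beta}\partial_\alpha f_1\,\partial_\beta f_2+O(B^2),\qquad
\theta^{ij}=\tfrac12[\pi_a^i,\pi_a^j]=\tfrac i2e_a\epsilon^{ijl}B^l,\quad\theta^{0j}=0 .
\end{equation}

By Lorentz invariance the field-free contact potential has the form $\bar U'(C_S+C_V\hat v)U$. Here $U,U'$ are lepton spinors, $Mv$ is the mean nuclear momentum, and $\hat v=\gamma\cdot v$. The level shift is
\begin{equation}
\Delta E=C|\psi(0)|^2,\qquad C=C_S+C_V,\qquad|\psi(0)|^2=\frac{(\mu Z\alpha)^3}{\pi n^3}.
\end{equation}
Count $B$ as two powers of momentum. To second order, the only spin-dependent contact terms are the spin-orbit terms of this potential and one new term proportional to $h$. With ${\bf r}={\bf x}_1-{\bf x}_2$, $V_V=-Z\alpha/r+C_V\delta({\bf r})$ and $V_S=C_S\delta({\bf r})$, the Hamiltonian is
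\begin{align}\label{H}
H={}&\frac{\bm\pi_1^2}{2m}+\frac{\bm\pi_2^2}{2M}+V_V+V_S
+h\Bigl(1-\frac{\bm\pi_1^2}{2m^2}\Bigr)+\frac hm\,C_B\,\delta({\bf r})\nonumber\\
&+\frac{\bm\sigma\cdot[\nabla(V_V-V_S)\times\bm\pi_1]}{4m^2}
-\frac{\bm\sigma\cdot[\nabla V_V\times\bm\pi_2]}{2mM}.
\end{align}
Spin-independent relativistic terms do not affect $g$ at this order. The coefficient $C_B$ is the value at zero momenta, so it can be found from forward scattering in the field.

The center of mass ${\bf X}$ is separated as in Ref.~\cite{P08}, by extracting the phase $\exp(i\sum_ae_a\int_{\bf X}^{{\bf x}_a}{\bf A}\cdot d{\bf l})$ from the wave function. The exponent is quadratic in the coordinates, so the transformation acts on Weyl symbols by substitution. With $\eta_1=m/(m+M)$ and $\eta_2=1-\eta_1$,
\begin{gather}
\bm\pi_1={\bf p}+\eta_1\bm\Pi+\tfrac12e\kappa_1\,{\bf r}\times{\bf B},\qquad
\bm\pi_2=-{\bf p}+\eta_2\bm\Pi+\tfrac12e\kappa_2\,{\bf r}\times{\bf B},\\
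\kappa_1=\eta_2(1+\eta_1)+Z\eta_1^2,\qquad\kappa_2=\eta_2^2+Z\eta_1(1+\eta_2).\nonumber
\end{gather}
Terms linear in the total kinetic momentum $\bm\Pi$ are odd in the internal variables, and the $\bm\Pi^2$ terms describe the motion of the ion. We set $\bm\Pi=0$. In an $S$ state the orbital angular momentum vanishes and $\nabla V\times({\bf r}\times{\bf B})$ averages to $-\frac23rV'{\bf B}$. The spin-dependent part of $H$ then becomes
\begin{equation}\label{Hs}
h-\frac{h\,{\bf p}^2}{2m^2}+\frac h{6m}\bigl(\lambda\,rV_V'-\kappa_1rV_S'\bigr)+\frac hmC_B\delta({\bf r}),
\qquad\lambda=\kappa_1-\frac{2m}{M}\kappa_2 .
\end{equation}
The ${\bf p}^2$ term and the Coulomb term amount to the replacements
\begin{equation}\label{scale}
\mu\to\mu\Bigl(1+\frac{\eta_2h}{m}\Bigr),\qquad Z\alpha\to Z\alpha\Bigl(1-\frac{\lambda h}{6m}\Bigr),
\end{equation}
which multiply $|\psi(0)|^2$ by $1+(3\eta_2-\lambda/2)h/m$. In the contact terms we use ${\bf r}\cdot\nabla\delta=-3\delta$. The two contributions add up to
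\begin{equation}\label{master}
\Delta g=\frac{2|\psi(0)|^2}{m}\,\bigl({\cal G}\,C+\xi\,C_S+C_B\bigr),
\end{equation}
\begin{equation}
{\cal G}=3\eta_2-\lambda=\eta_2(3-\eta_2)+Z\eta_1^2\,\frac{2+\eta_2}{\eta_2},\qquad
\xi=\frac{\lambda+\kappa_1}{2}=\eta_2-\frac{Z\eta_1^2}{\eta_2}.
\end{equation}

We define the elastic part by the Born amplitudes of scalar electrodynamics, with every nuclear photon vertex multiplied by the charge form factor $F(Q^2)=1-R_N^2Q^2/6+\dots$. These amplitudes are gauge invariant. The non-Born remainder defines $\Delta g_{\rm pol}$.

\section{Corrections from one-photon exchange}

For the Coulomb potential of an extended charge, Eq.~(\ref{Hs}) rescales $\mu$ as in Eq.~(\ref{scale}) and replaces $V(r)$ by $V(r+r\lambda h/6m)$. A term $E_j\propto\mu^{j-1}(Z\alpha)^jR_N^{j-2}$ in the Schr\"odinger energy therefore contributes
\begin{equation}\label{nr}
\Delta g=\frac23(j-1)\,{\cal G}\,\frac{E_j}{m}.
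\end{equation}
For $j=2$ this is the known binding correction \cite{GH,EG},
\begin{equation}
-\frac{(Z\alpha)^2}{3n^2}\,\eta_2{\cal G}
=-\frac{2(Z\alpha)^2}{3n^2}\Bigl[1-\frac{3m}{2M}+\frac32(1+Z)\frac{m^2}{M^2}+\dots\Bigr].
\end{equation}
The case $j=4$ is Eq.~(\ref{master}) with $C=2\pi Z\alpha R_N^2/3$ and $C_S=C_B=0$. It gives $\frac83(Z\alpha)^4m^2R_N^2(1-7m/2M+\dots)/n^3$, where Ref.~\cite{M} has $15/4$ in place of $7/2$. The case $j=5$ will test the two-photon calculation.

The non-Born part also has a one-photon term, caused by the magnetic polarizability $\beta_M$ \cite{JCPY}. The induced moment $4\pi\beta_M{\bf B}$ has a Fermi contact interaction with the lepton, which gives $\Delta g=\frac{16\pi}{3}\beta_M|\psi(0)|^2$.

\section{Two-photon exchange in a magnetic field}

Let $p$ be the mean lepton four-momentum and $q$ the momentum transfer. The lepton emits a photon $k_1=k-q/2$ (index $\nu$) and absorbs a photon $k_2=k+q/2$ (index $\mu$). We put $Q^2=-k^2$, $\omega=v\cdot k=iQx$ and $y=1-x^2$. Writing the nuclear Compton amplitude as $-Z^2e^2T^{\mu\nu}\epsilon_\mu^*\epsilon_\nu$, we have after the Wick rotation
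\begin{equation}\label{V}
\bar U'(C_S+C_V\hat v)U=-\frac{(Z\alpha)^2}{M}\int_0^\infty\frac{dQ}{Q}
\Bigl\langle\frac{\bar U'NU}{D}\Bigr\rangle,\qquad
N=T^{\mu\nu}\gamma_\mu(\hat p-\hat k+m)\gamma_\nu ,
\end{equation}
up to $O(q^2)$. Here $D=(p-k)^2-m^2$, and the brackets denote the average over Euclidean directions of $k$. For a function of $x$ this is $\frac2\pi\int_{-1}^1dx\sqrt{1-x^2}$. Power divergences at $Q=0$ belong to the iterated potential and are dropped. At threshold
\begin{equation}
D=-Q^2-2m\omega=-\frac{Q^2}{u},\qquad u=\frac1{1+2imx/Q},\qquad u^2=\frac{\partial(mu)}{\partial m}.
\end{equation}

Time reversal makes the part of $T^{\mu\nu}$ linear in $q$ antisymmetric. With $v_\perp=v-k\omega/k^2$,
\begin{equation}\label{T}
T^{\mu\nu}=t_1\Bigl(g^{\mu\nu}-\frac{k^\mu k^\nu}{k^2}\Bigr)+t_2v_\perp^\mu v_\perp^\nu
+\frac{\omega t_3}{2Q^2}(v^\mu q^\nu-q^\mu v^\nu)+\dots,
\end{equation}
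where the $t_i$ are even in $x$ and the dots are antisymmetric terms containing $k^\mu$ or $k^\nu$. At $q=0$ and in the nuclear rest frame, $T^{00}=y(t_1+yt_2)$ and $T^\mu_\mu=3t_1+yt_2$.

\subsection{Field-free coefficients}

Let $\gamma_{\mu\nu}$ and $\gamma_{\mu\nu\rho}$ be the antisymmetrized products. Between on-shell spinors $m\gamma_{\mu\nu}=\gamma_{\mu\nu\rho}p^\rho$, so the antisymmetric part of the lepton tensor is $\gamma_{\mu\nu\rho}k^\rho$. The omitted terms of Eq.~(\ref{T}) therefore drop out. The symmetric part gives $2T^{\mu\nu}p_\mu\gamma_\nu-T^\mu_\mu(\hat p-\hat k-m)$. Hence
\begin{gather}\label{N}
N=2t_1\hat p+2t_2(p\cdot v_\perp)\hat v+W\hat k+\frac{\omega t_3}{Q^2}\gamma_{\mu\nu\rho}v^\mu q^\nu k^\rho,\\
W=3t_1+yt_2+\frac2{Q^2}\bigl(t_1\,p\cdot k+t_2\,\omega\,p\cdot v_\perp\bigr).\nonumber
\end{gather}
To first order in the relative velocity, a scalar function $\phi$ obeys
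\begin{equation}
\langle k^\rho\phi\rangle=\langle\omega\phi\rangle v^\rho+Y[\phi]\bigl(p^\rho-(p\cdot v)v^\rho\bigr),\qquad
Y[\phi]=-\frac{Q^2}{3}\Bigl\langle y\,\frac{\partial\phi}{\partial(p\cdot k)}\Bigr\rangle .
\end{equation}
The two cases needed are
\begin{equation}
Y\Bigl[\frac WD\Bigr]=-\frac{2\langle y(2t_1u^2+t_2u)\rangle}{3Q^2},\qquad
Y\Bigl[\frac{\omega t_3}{Q^2D}\Bigr]=-\frac{\langle yt_3(u-u^2)\rangle}{3mQ^2}.
\end{equation}
The Gordon identity turns $\gamma_{\mu\nu\rho}v^\mu q^\nu p^\rho$ into $2m^2(1-\hat v)$. The coefficient of the unit matrix now gives $C_S$. The forward value $N=2mT^{00}+\omega T^\mu_\mu$ gives $C$, since $\omega u$ may be replaced by $2mx^2u$ under the average. In terms of
\begin{equation}
J[f]=\frac{(Z\alpha)^2m}{M}\int_0^\infty\frac{dQ}{Q^3}\langle f\rangle
\end{equation}
we obtain
\begin{align}
C&=2J\bigl[u\{(1+2x^2)t_1+yt_2\}\bigr],\label{C}\\
C_S&=J\bigl[2t_1u+\tfrac23y\{2t_1u^2+t_2u+t_3(u-u^2)\}\bigr].\label{CS}
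\end{align}

\subsection{Field on the lepton line}

We now put $q=0$, take the nucleus at rest and direct ${\bf B}$ along the third axis. Since $\hat\pi_1^2=\pi_1^2-2mh$, with $\bm\sigma$ replaced by the Dirac spin matrix $\bm\Sigma$, the lepton propagator has the symbol
\begin{equation}\label{S}
\frac{\hat\ell+m}{D}+\frac{2mh\,(\hat\ell_\parallel+m)}{D^2},\qquad\ell=\pi_1-k,
\end{equation}
where $\parallel$ denotes the components 0 and 3 \cite{Schw}.

The first term gives Eq.~(\ref{N}) with $p\to\pi_1$, because a symmetrized factor $\hat\pi_1-m$ vanishes between Dirac states in the field. Take a Landau level with $\pi_1^0=m+h$. The orbital energy is spin independent and can be omitted. For unit norm, $\bar\Psi\Psi=m/\pi_1^0$, and so $\bar\Psi(\hat\pi_1-\pi_1^0\hat v)\Psi=-2h$. Expanding in $h$, we find that $\langle N/D\rangle$ changes by
\begin{equation}
\delta_1=h\Bigl\langle\frac{2T^{00}}{D}-\frac{2(m-\omega)(2mT^{00}+\omega T^\mu_\mu)}{D^2}-\frac{4t_1}{D}\Bigr\rangle-2hY\Bigl[\frac WD\Bigr].
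\end{equation}

In the second term of Eq.~(\ref{S}) we need the part of $\bar U\gamma^\mu\Sigma_3(\hat\ell_\parallel+m)\gamma^\nu U$ that is symmetric in $\mu\nu$. For a spinor at rest with definite $\sigma_3$ it equals
\begin{equation}
\sigma_3\bigl[\ell_\parallel^\mu v^\nu+\ell_\parallel^\nu v^\mu+\omega(g_\parallel^{\mu\nu}-g_\perp^{\mu\nu})\bigr].
\end{equation}
We contract with $T_{\mu\nu}$, average over the direction of ${\bf k}$ and use $k^iT^{i0}=\omega T^{00}$. This gives
\begin{equation}
\delta_2=2mh\Bigl\langle\frac{2mT^{00}-\omega T^\mu_\mu/3}{D^2}\Bigr\rangle .
\end{equation}
After the substitutions $2m\omega=Q^2(1/u-1)$ and $\omega^2=-Q^2x^2$, the terms linear in $u$ cancel in $\delta_1+\delta_2$. The lepton line thus contributes
\begin{equation}\label{CB}
C_B^{\,l}=\tfrac23J\bigl[u^2\{yt_2-(7-10x^2)t_1\}\bigr].
\end{equation}

For $Q\gg m$ the amplitude must reduce to the operators $m\bar\Psi\Psi$ and $\bar\Psi\hat v\,\pi_1^0\Psi$. The field multiplies them by $1-h/m$ and $1+h/m$, which requires $C_B^{\,l}=C-2C_S$. At $u=1$ the integrands of Eqs.~(\ref{C}), (\ref{CS}) and (\ref{CB}) satisfy this relation identically.

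\subsection{Field on the nuclear line}

With $a_\pm=2Mv\pm k$ and $d_\pm=k^2\pm2M\omega$, the Born tensor is
\begin{equation}\label{Born}
T^{\mu\nu}=F^2\Bigl[\frac{(a_+-q/2)^\mu(a_++q/2)^\nu}{d_+}+\frac{(a_-+q/2)^\mu(a_--q/2)^\nu}{d_-}-2g^{\mu\nu}\Bigr].
\end{equation}
In the field $Mv$ becomes the operator $\pi_2$, and the vertices no longer commute with the propagator. At $q=0$, Eq.~(\ref{star}) gives the additional term
\begin{equation}
\delta T^{\mu\nu}=4F^2\sum_\pm\Bigl[\pm\frac{\theta^{\mu\nu}}{d_\pm}
-\frac{(\theta k)^\mu a_\pm^\nu-a_\pm^\mu(\theta k)^\nu}{d_\pm^2}\Bigr],\qquad(\theta k)^\mu=\theta^{\mu\beta}k_\beta .
\end{equation}
It is transverse, because $k\cdot a_\pm=\pm d_\pm$. At rest, the $ij$ and $0j$ components of $\bar U\gamma^{\mu\nu\rho}k_\rho U$ are $-i\omega\epsilon^{ijl}\sigma^l$ and $i({\bf k}\times\bm\sigma)^j$. After averaging over the direction of ${\bf k}$,
\begin{equation}
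\delta N=e_2\,\bm\sigma\cdot{\bf B}\,F^2\sum_\pm\Bigl[\pm\frac{4\omega}{d_\pm}-\frac{16M{\bf k}^2}{3d_\pm^2}\Bigr].
\end{equation}
Since $e_2\bm\sigma\cdot{\bf B}=2Zmh$, the nuclear line contributes
\begin{equation}\label{CBN}
C_B^N=\frac{4Zm}{3M}\,J\Bigl[F^2u\Bigl\{\frac{6x^2}{b^2+x^2}-\frac{4y(b^2-x^2)}{(b^2+x^2)^2}\Bigr\}\Bigr],\qquad b=\frac Q{2M}.
\end{equation}

\section{Elastic corrections of order $(Z\alpha)^5$}

Comparison of Eqs.~(\ref{T}) and (\ref{Born}) gives
\begin{equation}
t_1=-2F^2,\qquad yt_2=yt_3=-2F^2(\rho-1),\qquad\rho=\frac{1+b^2}{b^2+x^2}.
\end{equation}
We introduce
\begin{equation}
w_1=\sqrt{1+4m^2/Q^2},\qquad w_2=\sqrt{1+4M^2/Q^2}.
\end{equation}
Partial fractions and $\langle(b^2+x^2)^{-1}\rangle=2(w_2-1)$ give
\begin{equation}
\langle u\rangle=\frac2{w_1+1},\qquad\langle x^2u\rangle=\frac1{(w_1+1)^2},\qquad
\langle\rho u\rangle=\frac{2w_2^2}{w_1+w_2}.
\end{equation}
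Averages with $u^2$ follow by applying $\partial_mm$, with $m\,\partial_mw_1=(w_1^2-1)/w_1$. The braces in Eq.~(\ref{CBN}) equal $6(1-\rho/w_2^2)+4\partial_b[b(\rho-1)]$, so they require no new integral. We find
\begin{equation}
\{C,\,C_S,\,C_B\}=-\frac{8(Z\alpha)^2m}{3M}\int_0^\infty\frac{dQ}{Q^3}F^2
\Bigl\{3K_0,\;K_S,\;K_B+\frac{Zm}MK_Z\Bigr\},
\end{equation}
where
\begin{align}
K_0&=\tfrac12\langle u(\rho+2x^2)\rangle=A_1+\frac1{(w_1+1)^2},\nonumber\\
K_S&=\tfrac12\langle u(1+2\rho)+u^2(3-2x^2-\rho)\rangle=2A_1-A_2+\frac{w_1^2+5w_1+1}{w_1(w_1+1)^2},\nonumber\\
K_B&=\tfrac12\langle u^2(\rho+10x^2-8)\rangle=A_2+\frac{2-13w_1}{w_1(w_1+1)^2},\label{kern}\\
K_Z&=\frac{4w_1w_2^2+2w_2-2w_1}{(w_1+w_2)^2}-\frac2{w_1+1},\nonumber\\
A_1&=\frac{w_2^2}{w_1+w_2},\qquad A_2=\frac{w_2^2(1+w_1w_2)}{w_1(w_1+w_2)^2}.\nonumber
\end{align}
The combination that enters Eq.~(\ref{master}) is
\begin{equation}\label{K}
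K(Q)=3{\cal G}K_0+\xi K_S+K_B+\frac{Zm}{M}K_Z .
\end{equation}

At small $Q$ we have $A_1=2M\eta_2/Q$, $A_2=\eta_2A_1$ and $K_Z=4\eta_1A_1$, each up to $O(Q)$. The identity $\xi(2-\eta_2)+\eta_2+4Z\eta_1^2/\eta_2={\cal G}$ then gives
\begin{equation}\label{IR}
K=\frac{8M\eta_2{\cal G}}{Q}+O(Q).
\end{equation}
There is no constant term, so no logarithmic divergence survives the subtraction of the point nucleus, $F^2\to F^2-1$. One power divergence remains, and it is absorbed in the Friar moment \cite{Friar},
\begin{equation}
\langle r^3\rangle_2=\frac{48}\pi\int_0^\infty\frac{dQ}{Q^4}\Bigl(F^2-1+\frac{R_N^2Q^2}3\Bigr).
\end{equation}
The subscript 2 denotes an average over the distribution whose Fourier transform is $F^2$. The elastic correction, for arbitrary $m/M$ and $mR_N$, is therefore
\begin{equation}\label{main}
\boxed{\;\Delta g^{(5)}_{\rm el}=-\frac{\mu^3(Z\alpha)^5}{n^3}\Bigl\{\frac89\,\eta_2{\cal G}\,\langle r^3\rangle_2
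+\frac{16}{3\pi M}\int_0^\infty\frac{dQ}{Q^3}(F^2-1)\Bigl[K(Q)-\frac{8M\eta_2{\cal G}}Q\Bigr]\Bigr\}.\;}
\end{equation}

The first term equals $\frac83{\cal G}E_5/m$, where $E_5=-\mu^4(Z\alpha)^5\langle r^3\rangle_2/3n^3$ is the Schr\"odinger energy of this order. This agrees with Eq.~(\ref{nr}) for all masses and all $Z$, and it tests the four kernels jointly. For $M\to\infty$ only this term survives:
\begin{equation}\label{static}
\Delta g^{(5)}_{\rm static}=-\frac{16}{9n^3}(Z\alpha)^5m^3\langle r^3\rangle_2 ,
\end{equation}
in agreement with Eq.~(\ref{klm}).

To first order in $1/M$ we have ${\cal G}=2-m/M$, $\xi=1-m/M$, $A_1=w_2-w_1$ and $A_2=w_2-2w_1+1/w_1$. The square bracket in Eq.~(\ref{main}) becomes
\begin{equation}
K_1(Q)=-8\Bigl(w_1-\frac{2m}Q\Bigr)+\frac1{w_1}+\frac{2-4w_1}{w_1(w_1+1)^2}.
\end{equation}
For the electron $mR_N\ll1$, and we split the integral at a point $m\ll Q_0\ll1/R_N$. Below $Q_0$ we put $F^2-1=-R_N^2Q^2/3$ and substitute $Q=2m\sinh t$. Above $Q_0$ we put $K_1=-15/2$ and $F^2=\langle\sin Qr/Qr\rangle_2$. The two integrals are
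\begin{align}
\int_0^{Q_0}\frac{dQ}QK_1&=-\frac{15}2\ln\frac{Q_0}m+\frac{63}8,\\
\int_{Q_0}^\infty\frac{dQ}{Q^3}(F^2-1)&=-\frac{R_N^2}3\Bigl[\frac{11}6-\gamma_E-\ln Q_0\tilde r\Bigr],
\end{align}
where $\ln\tilde r=\langle r^2\ln r\rangle_2/\langle r^2\rangle_2$ and $\gamma_E$ is Euler's constant. The splitting point cancels. The term of order $1/M$ is, with relative error $O(mR_N)$,
\begin{equation}\label{rec}
\boxed{\;\Delta g^{(5)}_{\rm rec}=-\frac{40}{3\pi}\,\frac{(Z\alpha)^5}{n^3}\,\frac mM\,m^2R_N^2
\Bigl[\frac{47}{60}-\gamma_E-\ln m\tilde r\Bigr].\;}
\end{equation}
No term linear in $R_N$ appears at this order.

For the dipole form factor $F=(1+R_N^2Q^2/12)^{-2}$ one has $\langle r^3\rangle_2=35\sqrt3R_N^3/16$, and the bracket in Eq.~(\ref{rec}) equals $\ln(\sqrt{12}/mR_N)-191/120$. The same steps applied to $K_0$ give the recoil level shift
\begin{equation}
-\frac mM(Z\alpha)^2|\psi(0)|^2R_N^2\Bigl(\ln12-\frac{43}{12}-2\ln mR_N\Bigr),
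\end{equation}
which reproduces Eq.~(50) of Ref.~\cite{PPY}.

A term linear in $R_N$ does arise from three-photon exchange, and for the electron it is comparable to or larger than Eq.~(\ref{rec}). For the dipole form factor its level shift is given by Eqs.~(54), (55) and (71) of Ref.~\cite{PPY}:
\begin{equation}
\Delta E=-c\,\frac{(Z\alpha)^6m^3R_N}{n^3M},\qquad
c=\frac1{2\sqrt3}\Bigl(\frac{13}6-\frac{64}{9\sqrt3}-\frac{350}{9\pi}+\frac{80\ln2}\pi\Bigr)\approx0.962 .
\end{equation}
An odd power of $R_N$ can come only from loop momenta $Q\sim1/R_N$, where the amplitude can be expanded in $m$ and ${\bf B}$. By dimensions, a coefficient $R_N/M$ multiplies an operator that contains no derivative and no power of $m$ or ${\bf B}$. Chirality conservation on the massless lepton line leaves only $\bar\Psi\hat v\Psi$. Thus $C_S=C_B=0$ for this term, and Eq.~(\ref{master}) gives
\begin{equation}\label{six}
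\Delta g^{(6)}_{\rm rec}=\frac{4\Delta E}m=-4c\,\frac{(Z\alpha)^6}{n^3}\,\frac mM\,mR_N
\end{equation}
at leading order in $mR_N$.

Table~\ref{t1} lists values of these closed formulas. The static term has the opposite sign to the values of Ref.~\cite{M} and is six to eight times larger. That paper uses a nucleus of spin 1/2, but the spin does not affect the static limit.

\begin{table}
\caption{\label{t1}Elastic corrections to the $1S$ electron g-factor in units of $10^{-12}$, for the dipole form factor and the radii used in Ref.~\cite{M}.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
Nucleus&$R_N$ (fm)&$(Z\alpha)^5$, Ref.~\cite{M}&Eq.~(\ref{static})&Eq.~(\ref{rec})&Eq.~(\ref{six})\\\hline
$^{16}$O&2.737&0.26&$-1.63$&$-0.023$&$-0.037$\\
$^{20}$Ne&2.992&0.95&$-6.48$&$-0.065$&$-0.124$\\
$^{40}$Ar&3.423&22.8&$-183$&$-0.78$&$-2.41$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Polarizability corrections of order $(Z\alpha)^5$}

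Let $\bar t_i$ be the non-Born amplitudes, and let $\Lambda$ be the smaller of $1/R_N$ and the lowest nuclear excitation energy. In this section the lepton is an electron, and we work at leading order in $m/\Lambda$. Then ${\cal G}=2$ and $\xi=1$, and Eqs.~(\ref{C}), (\ref{CS}) and (\ref{CB}) give
\begin{equation}\label{sum}
2C+C_S+C_B^{\,l}=\frac83C+\frac23J\bigl[\bar t_1\{(1-4x^2)u-(5-8x^2)u^2\}+y(\bar t_3-\bar t_2)(u-u^2)\bigr].
\end{equation}

At $Q\ll\Lambda$ the amplitude is fixed by the electric and magnetic polarizabilities, taken in Gaussian units:
\begin{equation}
\bar T^{\mu\nu}=-\frac{2M}{Z^2\alpha}\bigl[(\alpha_E+\beta_M)\,{\cal T}^{\mu\nu}+\beta_M(k_1\cdot k_2\,g^{\mu\nu}-k_1^\mu k_2^\nu)\bigr].
\end{equation}
Here ${\cal T}^{\mu\nu}=\omega(v^\mu k_2^\nu+k_1^\mu v^\nu)-k_1\cdot k_2\,v^\mu v^\nu-\omega^2g^{\mu\nu}$ represents the product of the two electric fields. Comparison with Eq.~(\ref{T}) gives
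\begin{equation}\label{low}
\bar t_1=-\frac{2MQ^2}{Z^2\alpha}(\alpha_Ex^2-\beta_My),\qquad
\bar t_2=\bar t_3=-\frac{2MQ^2}{Z^2\alpha}(\alpha_E+\beta_M).
\end{equation}

Two contributions are not determined by the forward amplitudes, and both are suppressed. The first is the last term of Eq.~(\ref{sum}). By Eq.~(\ref{low}), $\bar t_3-\bar t_2=O(Q^4)$ at small $Q$. The even part of $u-u^2$ is $8m^2x^2Q^2/(Q^2+4m^2x^2)^2$. This term is therefore of relative order $m^2/\Lambda^2$, up to a logarithm.

The second comes from the field acting on the nucleus in the non-Born amplitude. It is contracted with $\gamma_{\mu\nu\rho}k^\rho/D$, which is finite as $m\to0$. Momenta $Q\sim\Lambda$ thus produce $e\bm\sigma\cdot{\bf B}$ without the factor $1/m$ carried by the terms we keep, and the result is of relative order $m/\Lambda$. At $Q\ll\Lambda$ the only effect not suppressed by a nuclear scale is the induced moment of Sec.~III. Its two-photon corrections are those of a hyperfine splitting, of relative order $Z\alpha mR_N$ and $Z\alpha m/M$ \cite{EGS}, and again carry an extra power of $m$.

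It follows that, at leading order in $m/\Lambda$,
\begin{equation}\label{pol}
\boxed{\;\Delta g^{(5)}_{\rm pol}=\frac{16}3\frac{\Delta E^{(5)}_{\rm pol}}m
+\frac{4(Z\alpha)^2|\psi(0)|^2}{3M}\int_0^\infty\frac{dQ}{Q^3}
\bigl\langle\bar t_1\{(1-4x^2)u-(5-8x^2)u^2\}\bigr\rangle,\;}
\end{equation}
where $\Delta E^{(5)}_{\rm pol}$ is the two-photon polarizability shift of the level, given by Eq.~(\ref{C}). This formula includes transverse photons and needs no nuclear input beyond that of the Lamb shift.

In the range $m\ll Q\ll\Lambda$ we put $u=1$ and use Eq.~(\ref{low}) with $\langle x^2\rangle=1/4$ and $\langle x^4\rangle=1/8$. The logarithmic term is model independent:
\begin{equation}
\Delta g^{(5)}_{\rm pol}\simeq-\frac43\,\alpha|\psi(0)|^2\,(19\alpha_E+\beta_M)\ln\frac\Lambda m .
\end{equation}

The constant can be found in the electric dipole approximation. There Eq.~(\ref{low}) is used at all $Q$, with $\beta_M=0$ and $\alpha_E$ replaced by $\sum_N\alpha_NE_N^2/(E_N^2+Q^2x^2)$. The $E_N$ are the excitation energies, and $\sum_N\alpha_N=\alpha_E$. The even part of $u$ gives the integral
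\begin{equation}
L=\int_0^\infty\frac{Q\,dQ}{Q^2+4m^2x^2}\,\frac{E_N^2}{E_N^2+Q^2x^2}
=\frac{E_N^2}{E_N^2-4m^2x^4}\ln\frac{E_N}{2mx^2}.
\end{equation}
For $m\ll E_N$ the prefactor is 1, and $u^2$ gives $L-1$. We differentiate $\langle x^{2s}\rangle=\Gamma(s+\frac12)/[\sqrt\pi\,\Gamma(s+2)]$ with respect to $s$ and put $L_N=\ln(2E_N/m)$. Then
\begin{equation}
\langle L\rangle=L_N+1,\qquad\langle x^2L\rangle=\tfrac14\bigl(L_N-\tfrac12\bigr),\qquad
\langle x^4L\rangle=\tfrac18\bigl(L_N-\tfrac56\bigr).
\end{equation}
With $\alpha_E\ln\bar E=\sum_N\alpha_N\ln E_N$, Eq.~(\ref{C}) reproduces the known level shift \cite{PLH,FP},
\begin{equation}
\Delta E^{(5)}_{\rm pol}=-\alpha m\,\alpha_E|\psi(0)|^2\Bigl(5\ln\frac{2\bar E}m+\frac{19}6\Bigr).
\end{equation}
The integral term in Eq.~(\ref{pol}) equals $\alpha\alpha_E|\psi(0)|^2[\frac43\ln(2\bar E/m)-\frac89]$. Therefore
\begin{equation}\label{dip}
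\boxed{\;\Delta g^{(5)}_{\rm pol}=-\alpha\,\alpha_E|\psi(0)|^2\Bigl(\frac{76}3\ln\frac{2\bar E}m+\frac{160}9\Bigr)
=\frac{76}{15}\frac{\Delta E^{(5)}_{\rm pol}}m-\frac{26}{15}\,\alpha\,\alpha_E|\psi(0)|^2 .\;}
\end{equation}
The second form does not contain the mean excitation energy. A static contact potential fitted to the level shift would give $4\Delta E^{(5)}_{\rm pol}/m$, which is about 20\% too small in magnitude.

\section{Conclusion}

We have derived the nuclear structure correction of order $(Z\alpha)^5$ to the g-factor of a lepton bound to a spinless nucleus. The elastic part, Eqs.~(\ref{kern}), (\ref{K}) and (\ref{main}), is exact in the mass ratio and applies to electrons and muons. It extends the static result (\ref{klm}) at this order and replaces the result of Ref.~\cite{M}. For the electron, Eqs.~(\ref{rec}) and (\ref{six}) give the leading two- and three-photon recoil-size terms, and Eqs.~(\ref{pol}) and (\ref{dip}) give the polarizability term. In neon the new recoil terms total about $-2\times10^{-13}$, somewhat below the precision reached in Ref.~\cite{Sailer}.

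Two effects lie outside these results. In muonic atoms $m/\Lambda$ is not small, and the non-Born part requires $\bar t_3$ and the Compton amplitude of the nucleus in the magnetic field, which we have not evaluated. In electronic ions with $Z\alpha\gtrsim m/\Lambda$, the polarization correction from exchange of three or more photons can compete with Eq.~(\ref{pol}), and all-order calculations such as those of Refs.~\cite{NPS,CV} remain necessary. Equations (\ref{main}) and (\ref{pol}) supply the low-$Z$ limits against which complete all-order treatments of recoil and polarization can be tested.

\end{document}
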